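\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ai}{{\mathcal A}_\infty}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\sfB}{{\mathsf B}}
\newcommand{\sfb}{{\mathsf b}}
\newcommand{\sfM}{{\mathsf M}}
\newcommand{\la}{{\lambda}}
\newcommand{\bul}{{\bullet}}
\newcommand{\p}{\partial}
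\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Gauss-Manin connections for all local systems]
{Gauss-Manin connections for arrangements \\ and arbitrary rank one local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S22, 14D05, 52C35, 55N25}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection}

\begin{abstract}
We determine the Gauss-Manin connection of a family of combinatorially
equivalent arrangements, for every rank one local system and in every
degree. We equip the Orlik-Solomon algebra with an explicit differential
and an explicit logarithmic connection, and prove that the result computes
local system cohomology as a flat vector bundle. We find the residue along
any one-parameter degeneration, and show that for some codimension one
degenerations no choice of weights makes the formal connection matrix of
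Cohen and Orlik induce a logarithm of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sfM$ be the complement of an arrangement $\A$ of $n$ hyperplanes in
$\C^\ell$, of which $\ell$ are linearly independent, and let $\LL$ be a
complex rank one local system on $\sfM$. When the hyperplanes move without
changing the combinatorial type $\cT$, the groups $H^q(\sfM;\LL)$ form flat
vector bundles. Their Gauss-Manin connections are the differential
equations of hypergeometric integrals, see \cite{AK,OT2}.

For nonresonant weights, these connections were computed by Aomoto and
Kita \cite{AK}, Terao \cite{T}, and Cohen and Orlik \cite{CO2}, in
increasing generality. The basic tool is the theorem of Esnault,
Schechtman, and Viehweg \cite{ESV}, refined in \cite{STV}, that the
Orlik-Solomon complex $(A^\bul,a_\bl)$ computes $H^\bul(\sfM;\LL)$ for
suitable weights $\bl$. Some local systems have no such weights
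\cite{CS,Su}. Complexes which are valid for all local systems include the
Morse theoretic complex $K^\bul$ of Cohen \cite{C}, the minimal complexes
of Yoshinaga \cite{Y} and of Salvetti and Settepanella \cite{SS} for real
arrangements, and the logarithmic de Rham complex studied by Bath \cite{B}.

In \cite{CO3}, Cohen and Orlik attach a formal connection matrix
$\omega_\bl(\cT',\cT)$, acting on $A^\bul$, to each codimension one
degeneration $\cT'$ of $\cT$. Their main theorem asserts that, for all
weights, this matrix induces a Gauss-Manin endomorphism of
$H^q(\sfM;\LL)$ by way of some isomorphism $A^q\to K^q$. It concerns one
loop at a time, the isomorphism is not specified, and the cohomology must
be found by other means. Here we obtain the cohomology and the entire
connection together, by closed formulas, for every $\LL$.

In Section \ref{sec:complexes}, we give the hyperplane at infinity a
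weight of its own, and require only that
$\la_1+\dots+\la_{n+1}=-N$ for an integer $N\ge0$, the \emph{degree} of
$\bl$. The usual convention is $N=0$. We view $A^\bul$ as the kernel of
$\p$ in the Orlik-Solomon algebra $C^\bul=\bigoplus C_X$ of the cone, with
generators $e_j$, and put $e_\bl=\sum\la_je_j$. In generic coordinates,
an edge $X$ of codimension $q$ contains a unique point
$z_X=(*,\dots,*,w_X,1,0,\dots,0)$ with $\ell-q$ final zeros. Let $W$ act
on $C_X$ by the scalar $w_X$, and define
\begin{equation}\label{eq:delta}
\delta_\bl=\Bigl(1+\frac{e_\bl\p}{N}\Bigr)W\,
\Bigl(1+\frac{e_\bl\p}{N-1}\Bigr)W\cdots
\Bigl(1+\frac{e_\bl\p}{1}\Bigr)W\,e_\bl .
\end{equation}
For $N=0$ this is the Aomoto differential. We construct a natural cochain
map $\tau:(A^\bul,\delta_\bl)\to K^\bul$ and decide when it is an
isomorphism.

Section \ref{sec:moduli} fixes our conventions on families. In Section
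\ref{sec:formal}, we define a connection $\nabla_\bl=d+\omega_\bl$ on the
trivial bundle with fiber $A^\bul$ by restricting the operator
\begin{equation}\label{eq:omega}
\omega_\bl(\eta)=\sum_{H_j\not\supset X}\la_j\,d\log f_j(z_X)\otimes
\p(e_j\eta),\qquad \eta\in C_X,
\end{equation}
where $f_j$ is the linear form defining $H_j$. For $N=0$ it is a linear
combination of the formal connection matrices of \cite{CO3}. Our main
result is proved in Section \ref{sec:GM}. Write $\la_X$ for the sum of the
weights of the hyperplanes containing $X$.

\begin{theo}
Let $\sfB$ be a family of arrangements of type $\cT$, transverse to the
coordinate flag, and let $\LL$ be defined by weights $\bl$ of degree
$N\ge0$.
\begin{enumerate}
\item $(A^\bul,\delta_\bl,\nabla_\bl)$ is a complex of flat bundles on
$\sfB$, and $\tau:A^\bul\to K^\bul$ is a horizontal cochain map. The
monodromy representations of $A^q$ and $K^q$ have the same composition
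factors.
\item The map $\tau$ is an isomorphism if and only if
$\la_X\notin\Z_{>0}$ for every dense edge $X$ of the projective closure.
In this case, the Gauss-Manin connection on $H^q(\sfM;\LL)$ is the
connection induced by $\nabla_\bl$ on $H^q(A^\bul,\delta_\bl)$, for all
$q$.
\item Every rank one local system has weights which satisfy the
condition in {\rm(2)}.
\end{enumerate}
\end{theo}

In Section \ref{sec:deg}, we take residues. This yields a form of the
theorem of \cite{CO3} for all one-parameter degenerations, of any
codimension. Cohen and Orlik \cite{CO4} show, for nonresonant weights,
that a degeneration with principal dependence $(S,r)$ has spectrum in
$\{0,\la_S\}$. We find the spectrum of the formal residue, with
multiplicities, for every degeneration and all weights.

The distinction between a residue and a logarithm of the monodromy is
essential. In \cite[\S3]{CO3}, a Gauss-Manin endomorphism $\Omega$ is
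required to satisfy $\Psi=\exp(-2\pi\ii\Omega)$, where $\Psi$ is the
monodromy. We show in Section \ref{sec:ex} that the main theorem of
\cite{CO3} fails with this reading, and that it cannot be restored by
changing the weights.

Several ingredients are known. Bath \cite{B} reaches all local systems by
dropping the condition $\sum\la_j=0$, and replaces $A^\bul$ by a complex
of logarithmic forms. An auxiliary hyperplane is used in \cite{MTV,K}.
The interpretation of positive integer residues by relative cohomology
appears in work of Looijenga \cite{L}. In a fixed degree $q$, our
connection is the familiar one for a generic $q$-dimensional section with
an added hyperplane of weight $N$. The new step is to join these bundles
by the differential \eqref{eq:delta}.

\section{Cohomology Complexes}\label{sec:complexes}

Let $\Ai=\{H_1,\dots,H_{n+1}\}$ be the projective closure of $\A$, with
$H_j$ defined by $f_j=\sum_{k=0}^\ell b_{j,k}u_k$. A subset of
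$[n+1]=\{1,\dots,n+1\}$ is \emph{independent} if the corresponding forms
are. An \emph{edge} is a nonempty intersection of hyperplanes in
$\CP^\ell$. A proper edge is \emph{dense} if the hyperplanes containing it
form a connected matroid. Recall that the complement of an essential
projective arrangement has Euler characteristic $\pm\beta$, where the beta
invariant $\beta$ is nonzero exactly when the matroid is connected, see
\cite{STV,OT2}.

Let $\FF^q=\{u_{q+1}=\dots=u_\ell=0\}$. For $|S|\le\ell+1$, let $D_S$ be
the minor of $\sfb=(b_{j,k})$ formed by the rows in $S$ and the first
$|S|$ columns, with $D_\emptyset=1$. We choose the coordinates so that the
flag is \emph{transverse}: $D_S\ne0$ for every independent $S$. An edge
$X$ of codimension $q$ then meets $\FF^q$ in one point, which is not in
$\FF^{q-1}$. Let $z_X$ be its representative with $u_q=1$. For $q\ge1$,
let $w_X=u_{q-1}(z_X)$.

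Let $E$ be the exterior algebra on $e_1,\dots,e_{n+1}$, and $\p$ the
antiderivation with $\p e_j=1$. Let $C$ be the quotient of $E$ by the
ideal generated by the $\p e_S$ with $S$ dependent. For $q\le\ell$ we have
$C^q=\bigoplus C_X$, summed over edges of codimension $q$, where $C_X$ is
spanned by the $e_T$ with $T$ independent and $\bigcap_{j\in T}H_j=X$, see
\cite[Ch.~3]{OT1}. Let $\tilde A\subset E$ and $A\subset C$ be the kernels
of $\p$. Both are generated by the elements $a_j=e_j-e_{n+1}$, and $A$ is
the Orlik-Solomon algebra of $\A$. Thus $\dim A^q=b_q$ is the $q$-th Betti
number of $\sfM$. We also write $e_j$ for the form $d\log f_j$, so that
$\p$ is contraction with the Euler field.

\begin{definition}
A vector $\bl\in\C^{n+1}$ is a collection of weights of degree
$N\in\Z_{\ge0}$ if $\sum\la_j=-N$. It is adapted if
$\la_X\notin\Z_{>0}$ for every dense edge $X$.
\end{definition}

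Weights define a local system $\LL$ with monodromy
$t_j=\exp(-2\pi\ii\la_j)$ about $H_j$. A holomorphic form on $\sfM$ with
values in $\LL$ is a form on the cone over $\sfM$ which is homogeneous of
degree $N$ and is killed by contraction with the Euler field. The
differential is $d_\bl=d+e_\bl$, and it is given by the same formula in
each chart $u_q=1$. On $E$ and on $C$ we have
\begin{equation}\label{eq:homotopy}
\p e_\bl+e_\bl\p=-N.
\end{equation}

Put $\sfM^q=\sfM\cap\FF^q$ and $\sfM^{-1}=\emptyset$. Up to homotopy,
$\sfM^q$ is obtained from $\sfM^{q-1}$ by attaching $b_q$ cells of
dimension $q$, see \cite{C,DP}. So the cohomology of this pair is
concentrated in $K^q=H^q(\sfM^q,\sfM^{q-1};\LL)$, and the connecting maps
$\Delta:K^{q-1}\to K^q$ form a complex with cohomology $H^\bul(\sfM;\LL)$.
Call an $\LL$-valued holomorphic form on $\sfM^q$ \emph{relative} if its
pullback to $\sfM^{q-1}$ vanishes. Every $q$-form is relative. As
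$\sfM^q$ is Stein, $K^q$ is the space of $q$-forms modulo $d_\bl$ of
relative $(q-1)$-forms. To compute $\Delta$, one extends a form from
$\sfM^{q-1}$ to $\sfM^q$ and applies $d_\bl$. Define
\[
\tau^q:A^q\longrightarrow K^q,\qquad \tau^q(\eta)=[u_q^N\eta].
\]

\begin{prop}\label{prop:chain}
For $1\le q\le\ell$, formula \eqref{eq:delta} defines a map
$\delta_\bl:A^{q-1}\to A^q$, and
$\Delta\circ\tau^{q-1}=\tau^q\circ\delta_\bl$.
\end{prop}

\begin{proof}
This is clear for $N=0$, so let $N\ge1$. Put $R_k=1+e_\bl\p/k$. By
\eqref{eq:homotopy}, we have $\p R_N=0$, which gives the first assertion.
We also have $(e_\bl\p)^2=-Ne_\bl\p$, so that
\begin{equation}\label{eq:inverse}
(k+e_\bl\p)R_{N-k}=k\qquad\text{for }0<k<N.
\end{equation}

Work in the chart $u_q=1$ of $\FF^q$, and write $w=u_{q-1}$. Let $T$ be an
independent $q$-set with intersection $X$. Then
$w-w_X=\sum_{j\in T}c_jf_j$ with constants $c_j$, and
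$f_je_T=df_j\wedge\p e_T$ for $j\in T$. Hence
$w\zeta=W\zeta+dw\wedge\p\zeta$ for all $\zeta\in C^q$, and
\begin{equation}\label{eq:reduce}
d_\bl(w^k\p\zeta)=w^k(k+e_\bl\p)\zeta-kw^{k-1}W\zeta.
\end{equation}
For $0\le k<N$, the form $w^k\p\zeta$ is the restriction to the chart of
the relative form $u_{q-1}^ku_q^{N-k}\p\zeta$. Write $\equiv$ for
congruence modulo $d_\bl$ of the span of these forms. By
\eqref{eq:inverse} and \eqref{eq:reduce},
\[
w^k\zeta\equiv w^{k-1}WR_{N-k}\zeta\quad(0<k<N),
\qquad \zeta\equiv R_N\zeta .
\]
For $\xi\in A^{q-1}$, the class $\Delta\tau^{q-1}(\xi)$ is represented by
$d_\bl(w^N\xi)$. The element $\zeta=-e_\bl\xi/N$ satisfies $\p\zeta=\xi$
and $(N+e_\bl\p)\zeta=0$. So \eqref{eq:reduce} with $k=N$ gives
\[
d_\bl(w^N\xi)=w^{N-1}We_\bl\xi
\equiv R_NWR_{N-1}W\cdots R_1We_\bl\xi=\delta_\bl\xi .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:iso}
The map $\tau^q$ is an isomorphism if and only if $\la_X\notin\Z_{>0}$ for
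every dense edge $X$ of codimension at most $q$.
\end{thm}

\begin{proof}
The case $q=0$ is clear, so let $q\ge1$. We follow the method of
\cite{ESV}. Enlarge the arrangement induced on $\FF^q$ by the hyperplane
$\FF^{q-1}$. By transversality, its dense edges are $\FF^{q-1}$ and the
$X\cap\FF^q$ with $X$ as in the statement. Blowing up the dense edges in
order of increasing dimension gives a smooth projective variety $Y$ in
which the total transform has normal crossings \cite{STV}. Call its
components $G$ and $Z_X$, and put $Z=\bigcup Z_X$. Then
$Y\setminus Z=\sfM^q$. The form $e_\bl$ on the chart $u_q=1$ has residue
$N$ along $G$ and $\la_X$ along $Z_X$. Consider the complex of sheaves,
with differential $d_\bl$,
\[
\cS^\bul=
\begin{cases}
\Omega_Y^\bul(\log(Z+G))&\text{if $N>0$,}\\
\Omega_Y^\bul(\log(Z+G))(-G)&\text{if $N=0$.}
\end{cases}
\]
In the second case, it is the kernel of
$\Omega_Y^\bul(\log Z)\to\Omega_G^\bul(\log(Z\cap G))$.

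On a normal crossing compactification of an arrangement complement, the
sheaves of logarithmic forms have no higher cohomology, and their global
sections form the Orlik-Solomon algebra \cite{ESV}. So for $N=0$, the
hypercohomology of $\cS^\bul$ is the kernel $A^q$ of
$A^{\le q}\to A^{\le q-1}$. For $N>0$, it is the cohomology of
$(C^{\le q},e_\bl)$. By \eqref{eq:homotopy}, this complex is exact below
degree $q$, and $C^q=A^q\oplus e_\bl C^{q-1}$. In both cases the
hypercohomology is $A^q$, in degree $q$.

Let $j:\sfM^q\setminus\sfM^{q-1}\to\sfM^q$ and $k:\sfM^q\to Y$ be the
inclusions. We use three local facts.
\begin{enumerate}
\item[(a)] $\cS^\bul$ is exact at the points of $G$, and at the points of
$Z_X$ if $\la_X\notin\Z_{\le0}$.
\item[(b)] $Rk_*j_!\LL$ is exact at the points of $G$, and at the points
of $Z_X$ if $\la_X\notin\Z$.
\item[(c)] At a point outside $G$ which lies on no $Z_X$ with
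$\la_X\in\Z_{>0}$, the natural map $\cS^\bul\to Rk_*\LL$ is a
quasi-isomorphism.
\end{enumerate}
For (a), note that $\cS^\bul$ is locally isomorphic to a logarithmic
complex with differential $d+\sum\alpha_i\,d\log y_i$, where the
$\alpha_i$ are the $\la_X$ and $\max(N,1)$. Contraction with
$y_i\p/\p y_i$ is a homotopy from zero to $y_i\p/\p y_i+\alpha_i$, which
is invertible on stalks along $y_i=0$ if $\alpha_i\notin\Z_{\le0}$. The
K\"unneth formula gives (b), and (c) is Deligne's comparison theorem
\cite[II.3.13, 3.14]{De}.

By (a), multiplication by $u_q^N$ is a quasi-isomorphism from
$\cS^\bul|_{\sfM^q}$ to the complex of relative forms, which resolves
$j_!\LL$. Thus $\tau^q$ is induced by the natural map
$\cS^\bul\to Rk_*j_!\LL$. Both sides have hypercohomology only in degree
$q$. So $\tau^q$ is an isomorphism exactly when the mapping cone $\cQ$ has
no hypercohomology. If no $\la_X$ is a positive integer, then $\cQ$ is
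exact by (a), (b), and (c).

Conversely, suppose that $\la_X=m\in\Z_{>0}$. A matrix of $\tau^q$ is
obtained by integrating over the attached cells, so it is continuous in
$\bl$. It therefore suffices to treat general weights of degree $N$ with
$\la_X=m$. For these, another dense edge $X'$ has $\la_{X'}\notin\Z$,
unless the sets of hyperplanes containing $X$ and $X'$ are complementary.
In that case $\la_{X'}=-N-m<0$ and $X\cap X'=\emptyset$. So $\cQ$ is exact
outside the set $Z^\circ$ of points of $Z_X$ which lie on no other
component of $Z+G$. Along $Z^\circ$, its stalks are the cohomology of a
small normal circle, on which $\LL$ is trivial. Hence $\cQ$ has two
cohomology sheaves, in degrees $0$ and $1$, and both are the extension by
zero of the same rank one local system $\LL'$ on $Z^\circ$.

Now $Z^\circ$ is a product of two projective arrangement complements. One
belongs to the arrangement in the projectivized normal space of $X$. The
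other belongs to the arrangement induced on $X\cap\FF^q$, enlarged by the
generic hyperplane $X\cap\FF^{q-1}$. Each factor is a point or has a
connected matroid, so $\chi(Z^\circ)\ne0$. Let $i$ be least with
$H^i_c(Z^\circ;\LL')\ne0$. In the hypercohomology spectral sequence of
$\cQ$, the term $E_2^{i,0}$ survives because $E_2^{i-2,1}=0$. Thus
$\tau^q$ is not an isomorphism.
\end{proof}

\section{Moduli Spaces}\label{sec:moduli}

The \emph{type} $\cT$ of $\A$ is the matroid of $\Ai$. A \emph{family} of
type $\cT$ is a connected complex manifold $\sfB$ with a holomorphic
matrix function $\sfb$ whose rows define an arrangement of type $\cT$ at
each point. Smooth parts of the moduli spaces of \cite{T,CO3} give such
families once defining forms are chosen. We extend $\LL$ to the total
space of the family by means of $f^\bl=\prod f_j^{\la_j}$. This extension
depends only on the $t_j$. Rescaling each $f_j$ by a unit $g_j$ on $\sfB$
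adds the scalar form $\sum\la_j\,d\log g_j$ to all connections below.

We assume that the flag is transverse at every point of $\sfB$. Nothing is
lost by this. A flag which is transverse at one point is transverse off a
divisor. The fundamental group of the complement of that divisor maps onto
$\pi_1(\sfB)$, and these complements cover $\sfB$ as the coordinates vary.

The filtered spaces $\sfM^0\subset\dots\subset\sfM^\ell$ form a locally
trivial family over $\sfB$, see \cite[\S3]{CO1}. So $K^\bul$ is a complex
of flat bundles, and its cohomology is $H^\bul(\sfM;\LL)$ with the
Gauss-Manin connection. Let $s$ be one of a system of local coordinates on
$\sfB$, and let $\phi$ be a holomorphic family of $\LL$-valued $q$-forms
on $\sfM^q$. A compact relative cycle of $(\sfM^q,\sfM^{q-1})$ remains one
at nearby points of $\sfB$, since the flag is fixed. Differentiation under
the integral sign shows that the connection on $K^q$ is
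\begin{equation}\label{eq:GM}
\nabla_{\p/\p s}[\phi]=\Bigl[f^{-\bl}\frac{\p}{\p s}(f^\bl\phi)\Bigr].
\end{equation}

\section{Formal Connections}\label{sec:formal}

Let $p_S:E\to\C e_S$ be the projection given by the monomial basis. For a
function $c$ on the independent sets, extended by zero to the dependent
sets, let $p_c=\sum c(S)p_S$.

\begin{definition}
For $\bl\in\C^{n+1}$, define endomorphisms of $E$ by
\[
\tilde\omega_S=\p\,(p_Se_\bl-e_\bl p_S),\qquad
\tilde\omega_c=\sum_Sc(S)\,\tilde\omega_S .
\]
\end{definition}

These take values in $\tilde A$. With $N=-\sum\la_j$, equation
\eqref{eq:homotopy} gives
\begin{equation}\label{eq:expand}
\tilde\omega_c=\p p_ce_\bl+e_\bl\p p_c+Np_c.
\end{equation}
For $N=0$, substitution of $a_T=e_T-e_{n+1}\p e_T$ shows that the
restriction of $\tilde\omega_S$ to $\tilde A^{\le\ell}$ is the
endomorphism of the same name in \cite[\S4]{CO3}, specialized at $\bl$.

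\begin{prop}\label{prop:ideal}
In degrees $q\le\ell$, the operator
$\sum_Sd\log D_S\otimes\tilde\omega_S$, summed over the independent sets,
descends from $E^q$ to $C^q$. The induced operator is \eqref{eq:omega}.
\end{prop}

\begin{proof}
Put $c(S)=d\log D_S$ for independent $S$. For a $q$-set $T$,
\[
\tilde\omega_c(e_T)=\sum_{j\notin T}\la_j\bigl(c(T\cup\{j\})-c(T)\bigr)
\otimes\p(e_je_T).
\]
This is zero if $T$ is dependent. Suppose that $T$ is independent, with
intersection $X$. If $H_j\supset X$, then $\p(e_je_T)$ vanishes in $C$.
Otherwise $D_{T\cup\{j\}}=\pm f_j(z_X)D_T$ by Cramer's rule. So the image
of $\tilde\omega_c(e_T)$ in $C$ is given by \eqref{eq:omega}, and that
formula is well defined on $C^q=\bigoplus C_X$.
\end{proof}

We call $\nabla_\bl=d+\omega_\bl$, acting on $A^\bul$, the \emph{formal
connection}. The next lemma relates it to \eqref{eq:GM}. Denote $\p/\p s$
by a dot, and put $c(S)=\dot D_S/D_S$ for independent $S$. For
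$S=(j_0,\dots,j_q)$, let $S_k$ be $S$ with $j_k$ deleted, and define a
linear map $\iota$ from $E$ to differential forms by
\[
\iota e_S=\sum_{k=0}^q(-1)^k\frac{\dot f_{j_k}}{f_{j_k}}\,e_{S_k}.
\]
Thus $\iota$ is contraction with $\p/\p s$ on the total space, followed by
restriction to a fiber.

\begin{lem}\label{lem:contract}
Let $0\le q\le\ell$ and $\zeta\in E^{q+1}$. Then
$\iota\zeta=(\p p_c-p_c\p)\zeta$ as $q$-forms on the chart $u_q=1$ of
$\FF^q$.
\end{lem}

\begin{proof}
Take $\zeta=e_S$. If every $S_k$ is dependent, then both sides vanish.
Otherwise, expansion of the determinant gives a nontrivial relation
$\sum_k\pm D_{S_k}f_{j_k}=D_S$ on the chart. Let $D^*_T=D_T$ for
independent $T$ and $D^*_T=1$ for dependent $T$, and put
$g_k=D^*_{S_k}f_{j_k}/D^*_S$. The relation says that a nonempty signed sum
of the $g_k$ is constant on the total space. Hence
$d\log g_0\wedge\dots\wedge d\log g_q=0$ there. Contracting with $\p/\p s$
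and restricting to a fiber, we obtain
\[
\sum_{k=0}^q(-1)^k\Bigl(\frac{\dot f_{j_k}}{f_{j_k}}+c(S_k)-c(S)\Bigr)
e_{S_k}=0.\qedhere
\]
\end{proof}

\section{Gauss-Manin Connections}\label{sec:GM}

\begin{prop}\label{prop:horizontal}
For all weights, $\tau^q$ carries the formal connection on $A^q$ to the
Gauss-Manin connection on $K^q$.
\end{prop}

\begin{proof}
Let $\eta\in\tilde A^q$, and work in the chart $u_q=1$ of $\FF^q$. Since
$\eta$ defines a closed form on the total space, Cartan's formula gives
\[
f^{-\bl}\frac{\p}{\p s}(f^\bl\eta)=\iota(e_\bl\eta)+d_\bl(\iota\eta).
\]
We have $\p(e_\bl\eta)=-N\eta$. So by Lemma \ref{lem:contract} and
\eqref{eq:expand},
\[
\iota(e_\bl\eta)=\p p_ce_\bl\eta+Np_c\eta
=\tilde\omega_c\eta-d_\bl(\p p_c\eta).
\]
By \eqref{eq:GM}, the class $\nabla_{\p/\p s}\tau^q(\eta)$ is therefore
represented by
\[
u_q^N\tilde\omega_c\eta+d_\bl(u_q^N\psi),\qquad\text{where }
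\psi=\iota\eta-\p p_c\eta .
\]
It remains to show that $u_q^N\psi$ is a relative form. We may assume that
$q\ge1$. As $\eta$ is a polynomial in the $e_i-e_j$, the form $\psi$ is a
combination of elements of $\tilde A^{q-1}$ with coefficients $1$ and
$\dot f_i/f_i-\dot f_j/f_j$. So it is holomorphic on all of $\sfM^q$. By
Lemma \ref{lem:contract} for $\FF^{q-1}$, its pullback to $\sfM^{q-1}$ is
$-p_c\p\eta=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{prop:chain} and \ref{prop:horizontal}, the map $\tau$
commutes with the differentials and with the connections. Together with
Theorem \ref{thm:iso}, this proves (2).

For adapted weights, it follows that $\delta_\bl^2=0$, that $\nabla_\bl$
is flat, and that $\delta_\bl$ is horizontal. For fixed $N$, these
identities are polynomial in $\bl$, and the adapted weights are dense. So
they hold for all weights. Next fix a loop in $\sfB$. The trace of its
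monodromy on $A^q$ is continuous in $\bl$. The trace on $K^q$ is a Laurent
polynomial in the $t_j$, as one sees in the basis of attached cells. The
two traces agree for adapted weights, hence for all weights. Complex
representations with equal characters have the same composition factors.
This proves (1).

For (3), choose logarithms with $-1<\operatorname{Re}\la_j\le0$. Their sum
is an integer $-N$ with $0\le N\le n$, and no partial sum is a positive
integer.
\end{proof}

\begin{rem}
The weights $\la_j=-N/(n+1)$, for $0\le N\le n$, are adapted. The
corresponding groups $H^\bul(\sfM;\LL)$ are the monodromy eigenspaces in
the cohomology of the Milnor fiber of $\prod f_j$, see \cite{CS0}. So the
Theorem also gives the Gauss-Manin connection of a family of Milnor
fibers. For $N>0$ the differential $\delta_\bl$ depends on $\sfb$, and we
make no claim that its cohomology is determined by $\cT$.
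\end{rem}

\section{Degenerations}\label{sec:deg}

A \emph{degeneration} is a family $\sfb(s)$ of type $\cT$ over a small
punctured disk which is meromorphic at $s=0$. For independent $S$, let
$v(S)$ be the order of $D_S$ at $0$. By Proposition \ref{prop:ideal}, the
formal connection has at most a simple pole, and its residue $\omega_v$ is
induced by $\tilde\omega_v=\sum v(S)\tilde\omega_S$.

Suppose that $\sfb$ is holomorphic, that $\sfb(0)$ has type $\cT'$, and
that the flag is general. Then $v(S)$ is the sum of the orders of the
elementary divisors of the rows in $S$, while the multiplicity
$m_S(\cT')$ of \cite{CO3} counts those of positive order. So
$\omega_v=\omega_\bl(\cT',\cT)$ when $N=0$ and no order exceeds one.

Let $\bl$ be adapted. Over the punctured disk, $\im\delta_\bl$ and
$\ker\delta_\bl$ are subbundles of the trivial bundle $A^q$. They extend
to subbundles over the disk, since $\delta_\bl$ is meromorphic. Let
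$B_0^q\subset Z_0^q\subset A^q$ be their fibers at $0$. Let $\Psi^q$ be
the monodromy of the degeneration on $H^q(\sfM;\LL)$.

\begin{thm}\label{thm:residue}
For adapted weights, $\omega_v$ preserves $B_0^q$ and $Z_0^q$. The induced
endomorphism $\Omega^q_\LL$ of $Z_0^q/B_0^q$ is the residue of a
logarithmic extension of the Gauss-Manin connection on $H^q(\sfM;\LL)$.
The automorphisms $\Psi^q$ and $\exp(-2\pi\ii\Omega^q_\LL)$ have the same
characteristic polynomial. They are conjugate if no two eigenvalues of
$\Omega^q_\LL$ differ by a nonzero integer.
\end{thm}

\begin{proof}
Covariant differentiation along $s\,\p/\p s$ preserves both subbundles
away from $0$, hence also at $0$, where it acts on the fiber by
$\omega_v$. By the main theorem, the quotient bundle is a logarithmic
extension of the Gauss-Manin connection. The last two assertions hold for
every logarithmic connection on a disk, see \cite[Ch.~II]{De}.
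\end{proof}

We now find the spectrum of $\omega_v$ on $A^q$. Let $\hat\cT$ be the
matroid on $\{0,1,\dots,n+1\}$ defined by the forms
$f_0=u_q,f_1,\dots,f_{n+1}$ on $\FF^q$. Its beta invariant is
$|\chi(\sfM^q\setminus\sfM^{q-1})|=b_q$. The determinant of a basis $S$ of
$\hat\cT$ has order $\hat v(S)=v(S\setminus\{0\})$. Given
$x\in\R^{n+1}$, put $x_0=0$ and $x(S)=\sum_{j\in S}x_j$. The bases which
minimize $\hat v(S)-x(S)$ are the bases of a matroid $\cT_x$, and the
polytopes of these matroids subdivide that of $\hat\cT$, see \cite{Sp}.

Let $V_q$ be the set of $x$ for which $\cT_x$ is connected. It indexes the
maximal cells, and is the vertex set of the tropical linear space of
$\hat v$. Each $x\in V_q$ is integral, because $x_i-x_j\in\Z$ whenever two
bases of $\cT_x$ differ by exchanging $i$ and $j$. The matroid $\cT_x$ is
then realized over $\C$, by the limit of the column space of the matrix
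with rows $s^{-x_j}f_j$. The beta invariant satisfies inclusion-exclusion
in matroid subdivisions \cite{Sp,AFR}, and it vanishes on the cells which
are not maximal. Hence
\begin{equation}\label{eq:beta}
\sum_{x\in V_q}\beta(\cT_x)=b_q.
\end{equation}
For related uses of tropical geometry in the study of nearby fibers, see
\cite{KS}.

\begin{thm}\label{thm:spectrum}
For every degeneration and every $\bl$, the endomorphism $\omega_v$ of
$A^q$ satisfies
\[
\det(z-\omega_v)=\prod_{x\in V_q}(z-\bl\cdot x)^{\beta(\cT_x)}
\qquad\text{and}\qquad
\prod_{x\in V_q}(\omega_v-\bl\cdot x)=0.
\]
For every $\LL$, the characteristic polynomial of $\Psi^q$ divides
$\prod_{x\in V_q}\bigl(z-\prod_jt_j^{x_j}\bigr)^{\beta(\cT_x)}$.
\end{thm}

\begin{proof}
Both identities are polynomial in $\bl\in\C^{n+1}$. So we may take $\bl$
generic, with $N=-\sum\la_j$ a nonzero complex number. Let $\hat A$ be the
kernel of $\p$ in the exterior algebra on $e_0,\dots,e_{n+1}$, and let
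$\hat e=Ne_0+e_\bl\in\hat A^1$. For $x\in V_q$, let $H_x$ be the quotient
of $\hat A^q$ by $\hat e\hat A^{q-1}$ and by the $\p e_S$ with $|S|=q+1$
and $S$ not a basis of $\cT_x$. This is the top cohomology of the
Orlik-Solomon complex of $\cT_x$ with generic weights, so
$\dim H_x=\beta(\cT_x)$ by \cite{STV}. Since
$\hat A^q=\tilde A^q+\hat e\tilde A^{q-1}$, there is a natural surjection
$\pi_x:A^q\to H_x$.

Extend $\hat v$ by zero to nonbases. Let $p_{\hat v}$ and $p_x$ multiply
$e_S$ by $\hat v(S)$ and $x(S)$, for all $S$. Note that $p_x$ is a
derivation. For $\eta\in\tilde A^q$, using \eqref{eq:expand} in the first
line, we get
\begin{align*}
\p p_{\hat v}(\hat e\eta)&=\p p_ve_\bl\eta+N\p(e_0p_v\eta)
=\tilde\omega_v\eta-\hat e\,\p p_v\eta,\\
\p p_x(\hat e\eta)&=(\bl\cdot x)\eta-\hat e\,\p p_x\eta.
\end{align*}
The function $\hat v(S)-x(S)$ is constant on the bases of $\cT_x$, and
$\p(\hat e\eta)=0$. So the two left sides have the same class in $H_x$,
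and $\pi_x\omega_v=(\bl\cdot x)\pi_x$. Thus $\bl\cdot x$ is an eigenvalue
of geometric multiplicity at least $\beta(\cT_x)$. These eigenvalues are
distinct, and both identities follow from \eqref{eq:beta}. For the last
assertion, choose adapted weights and apply Theorem \ref{thm:residue}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Weights of positive degree}
Let $H_1,\dots,H_4$ be lines in general position in $\CP^2$, and let
$H_5,H_6,H_7$ be the diagonals of this complete quadrilateral. There are
six triple points and three double points. Let $t_j=-1$ for $j\le4$ and
$t_j=1$ otherwise. This local system has no adapted weights of degree
zero. For such weights, $\la_5,\la_6,\la_7$ and the six sums at the triple
points would be nonpositive integers with total $3\sum\la_j=0$. All would
vanish, which forces $\bl=0$.

The weights $(\frac12,\frac12,\frac12,\frac12,-1,-1,-1)$ are adapted, of
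degree one. By \eqref{eq:delta}, an element $\xi\in A^1$ is a cocycle if
and only if $We_\bl\xi=e_\bl\xi'$ for some $\xi'\in C^1$. Since $\la_X=0$
at the triple points, each of the nine multiple points imposes one
equation on the thirteen unknowns $(\xi,\xi')$. The solutions with $\xi=0$
form a line, and the coboundaries have dimension at most one. So
$\dim H^1(\sfM;\LL)\ge2$, in agreement with \cite{CS}.

\subsection{Residues and monodromy}\label{sub:legendre}
Let $S$ be a proper subset of $[n+1]$ with $\ell+1$ elements, and put
$\la_S=\sum_{j\in S}\la_j$. For $\eta\in\tilde A^\ell$ we have
$\tilde\omega_S\eta=\varphi_S(\eta)\p e_S$, where $\varphi_S(\eta)$ is the
coefficient of $e_S$ in $e_\bl\eta$. So on $\tilde A^\ell$,
\begin{equation}\label{eq:square}
\tilde\omega_S^2=\la_S\tilde\omega_S,\qquad
\tilde\omega_S\tilde\omega_{S'}=0\quad\text{if }|S\cap S'|<\ell.
\end{equation}

Let a general position arrangement degenerate so that $D_S$ has a simple
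zero and no other $D_T$ vanishes. Suppose that $N=0$, $\la_S=0$, and no
$\la_j$ is an integer. Then $e_\bl\p e_S\ne0$ in $E$, so $\p e_S$ is not a
coboundary. Also $\varphi_S(\p(e_je_{S\setminus\{i\}}))=\pm\la_i\ne0$ for
$i\in S$ and $j\notin S$. Thus $\Omega^\ell_\LL$ is nonzero and nilpotent,
and Theorem \ref{thm:residue} shows that $\Psi^\ell\ne1$.

Apply this to four points in $\CP^1$, with $S=\{1,2\}$ and weights
$(\frac12,-\frac12,\frac12,-\frac12)$. We recover the nontrivial unipotent
monodromy of the Legendre family. The weights
$(\frac12,\frac12,-\frac12,-\frac12)$ define the same local system, but
for them $\exp(-2\pi\ii\tilde\omega_S)=1$ by \eqref{eq:square}. So the
formal connection matrix need not induce a logarithm of the monodromy. In
this example a better choice of weights removes the difficulty. In general
no choice does.

\begin{thm}\label{thm:nolog}
There are a type $\cT$ of $18$ lines in $\CP^2$, a codimension one
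degeneration $\cT'$, and a local system $\LL$ such that $\Psi^2-1$ has
rank $4$, while $\exp(-2\pi\ii\omega_v)-1$ has rank at most $3$ on $A^2$
for all weights defining $\LL$. Here $\omega_v=\omega_\bl(\cT',\cT)$ for
weights of degree zero. In particular, $\Psi^2$ is not isomorphic to a
subquotient of $\exp(-2\pi\ii\omega_v)$ for any weights.
\end{thm}

\begin{proof}
Consider the lines
\[
x=\pm\alpha_iy,\qquad y=\pm\beta_iz,\qquad z=\pm\gamma_ix,
\qquad\text{where }\alpha_i\beta_i\gamma_i=1\text{ for }i=1,2,3.
\]
For general parameters, there are three points of multiplicity six, and
four triple points for each $i$. This is the type $\cT$. At a general
point of the hypersurface $\alpha_1\beta_2\gamma_3=1$, exactly four more
triples $S_1,\dots,S_4$ become concurrent. This is the type $\cT'$. The
new triples involve the six \emph{special} lines with parameters
$\pm\alpha_1,\pm\beta_2,\pm\gamma_3$, and they correspond to the choices
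of signs with product $+1$. Each special line is in two of them, and any
two of them share one line.

No realizable type lies strictly between $\cT$ and $\cT'$. To see this,
parametrize the three pencils of a realization by $\C^*$, or by the
additive group if their centers are collinear, so that concurrence is
given by the group law. The four triple points of index $i$ force each
pair of lines of index $i$ to differ by an element of order two. So the
lines have the form above, and the four new concurrences are equivalent.
Take a holomorphic degeneration with $\alpha_1\beta_2\gamma_3=1+s$, and a
flag transverse at $s=0$. Then
$\tilde\omega_v=\sum_k\tilde\omega_{S_k}$, and $m_{S_k}(\cT')=1$.

Give the special line with sign $\pm$ the monodromy
$\pm\exp(2\pi\ii/3)$. The product is $1$ over each $S_k$, and is $-1$ over
all six special lines. Give the other twelve lines general monodromies
with product $-1$. For any weights defining this local system, the
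$\la_{S_k}$ are integers. Their sum is twice the total weight of the
special lines, so it is odd. Thus at most three of them vanish. By
\eqref{eq:square}, the endomorphism
\[
\exp(-2\pi\ii\tilde\omega_v)-1
=-2\pi\ii\sum_{\la_{S_k}=0}\tilde\omega_{S_k}
\]
of $\tilde A^2$ has rank at most $3$. The same bound holds on every
subquotient.

It remains to compute the rank of $\Psi^2-1$. Let $\sfM_s$ be the
complement at $s$. Choose small closed balls about the four new triple
points. For small $s\ne0$, let $U_k$ and $\Sigma_k$ be the intersections
of $\sfM_s$ with the $k$-th ball and with its boundary. Let $\sfM'$ be the
part of $\sfM_s$ outside the open balls. This part of the family is
trivial over the whole disk, and $\sfM'\simeq\sfM_0$. So $\Psi^2-1$
factors through the local variation maps:
\[
H^2(\sfM_s;\LL)\xrightarrow{\ \rho\ }\bigoplus_kH^2(U_k;\LL)
\xrightarrow{\oplus\var_k}\bigoplus_kH^2(U_k,\Sigma_k;\LL)
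\xrightarrow{\ \sigma\ }H^2(\sfM_s;\LL).
\]

If some hyperplane of an arrangement has nontrivial monodromy about each
dense edge it contains, then the cohomology vanishes below the top degree
\cite{CDO}. At $s=0$, any nonspecial line has this property. Hence
$H^1(\sfM';\LL)=H^1(\sfM';\LL^\vee)=0$. The source of $\sigma$ is
$H^2(\sfM_s,\sfM';\LL)$, so $\sigma$ is injective, and the same holds for
$\LL^\vee$. For $s\ne0$, the monodromy about every dense edge is
nontrivial, so $j_!\LL^\vee=Rj_*\LL^\vee$ for $j:\sfM_s\to\CP^2$. The map
$\sigma$ for $\LL^\vee$ is therefore the natural map in compactly
supported cohomology from the interiors of the $U_k$ to $\sfM_s$. By
Poincar\'e duality its transpose is $\rho$, so $\rho$ is surjective.

Each $U_k$ has the homotopy type of the complement of three general affine
lines, so $\dim H^2(U_k;\LL)=1$. Near the $k$-th point, the family is
isomorphic to the complement of $xy(x+y-s)=0$. Thus $\var_k$ depends only
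on the three monodromies. The same local family occurs when five general
lines acquire one triple point, with weights $\frac12$ and $-\frac12$ on
the two other lines. There the monodromy is nontrivial, by
\ref{sub:legendre}. Hence each $\var_k$ is nonzero, and $\Psi^2-1$ has
rank $4$.
\end{proof}

\end{document}
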